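\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\Tf}{\mathcal T^{p,\phi}}
\newcommand{\Tl}{\mathcal T_{lin}^{p,\phi}}
\newcommand{\BUC}{\operatorname{BUC}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Correspondence theory without translation symmetry\\ and linearly generated Toeplitz algebras}
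\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Toeplitz operators with bounded uniformly continuous symbols are dense in the full Toeplitz algebra over $F_\phi^p$, for all $0<p\le\infty$ and every weight $\phi$ whose Levi form is comparable to the Euclidean one. Werner's correspondence between symbol spaces and operator spaces extends to these weights and is multiplicative. Density also holds on the Bergman spaces of bounded convex domains, of finite type domains in $\C^2$, and of irreducible bounded symmetric domains with any standard weight. It can fail if either bound on the Levi form is dropped, and it fails on a pseudoconvex domain of finite type in $\C^3$.
\end{abstract}

\section{Introduction}
A product of Toeplitz operators is rarely a Toeplitz operator. Nevertheless, J.~Xia \cite{Xia} found that on the Fock space, and on the Bergman space of the ball, every such product is a norm limit of Toeplitz operators. One says that the Toeplitz algebra is \emph{linearly generated}. We ask on which spaces of holomorphic functions this happens, and how much of the finer theory known for Gaussian weights survives there.

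For $\phi\in C^2(\C^n,\mathbb R)$ and $0<p\le\infty$, let $F_\phi^p$ be the space of entire functions $u$ with $ue^{-\phi}\in L^p(\C^n)$. We call $\phi$ \emph{admissible} if its Levi matrix $L_\phi=(\partial_j\bar\partial_k\phi)$ satisfies
\[ mI\le L_\phi\le MI \]
for some constants $0<m\le M$. The Toeplitz operator with symbol $f\in L^\infty(\C^n)$ is $T_fu=P(fu)$, where $P$ is the Bergman projection. We write $\Tf$ for the closed subalgebra of $\mathcal L(F_\phi^p)$ generated by all $T_f$, and $\Tl(\cD)$ for the closed span of the $T_f$ with $f\in\cD$. The bounded uniformly continuous functions are denoted by $\BUC$. For Gaussian weights the following is known.

\begin{thm*}[\cite{Xia,F1,F2,WZ,F3}]
Let $\phi(z)=|z|^2/2t$. Then $\Tf=\Tl(\BUC)$ for $1\le p\le\infty$. If $1<p<\infty$ and $\cD\subseteq\BUC$ is a closed, translation-invariant subspace, then $\Tl(\cD)$ is an algebra if and only if $\cD$ is.
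\end{thm*}

R.~Fulsche \cite{F1,F2} extended Xia's theorem from $p=2$ to $1\le p\le\infty$ by means of Werner's correspondence theory \cite{Wer}. In \cite{F1} he also proved the second statement, and its analogue for ideals, for self-adjoint, reflection-invariant spaces and all $t$ simultaneously. Wu and Zhao \cite{WZ} removed these two assumptions from the ``if'' part. The ``only if'' part for a single $t$ is the recent result of \cite{F3}. The proofs rest on the Weyl operators, which a general weight does not have. For admissible weights, compactness in $\Tf$ was studied in \cite{Isr,HLW}, but we know of no earlier proof of linear generation, even for $p=2$.

\begin{thmA}
Let $\phi$ be admissible and $0<p\le\infty$. Then $\Tf=\Tl(\BUC)$.
\end{thmA}

The correspondence theory has to take the variation of $L_\phi$ into account. Let $\cA_\phi\subseteq\BUC$ be the unital $C^*$ algebra generated by the functions $g*\partial_j\bar\partial_k\phi$ with $g\in L^1(\C^n)$. By a \emph{module} we mean a closed, translation-invariant subspace $\cD\subseteq\BUC$ with $\cA_\phi\cD\subseteq\cD$. Put $e_\xi(z)=e^{i\re(z\cdot\bar\xi)}$. A closed subspace $\cS\subseteq\Tf$ is \emph{invariant} if
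\[ T_{fe_\xi}\,\cS\,T_{ge_{-\xi}}\subseteq\cS\qquad(f,g\in\cA_\phi,\ \xi\in\C^n). \]
Throughout, $\cD\cdot\cE$ is the closed span of all products of elements of $\cD$ and $\cE$, and $\widetilde A$ is the Berezin transform of $A$.

\begin{thmB}
Let $\phi$ be admissible and $0<p\le\infty$.
\begin{enumerate}[(1)]
\item The map $\cD\mapsto\Tl(\cD)$ is a bijection from the modules onto the invariant subspaces of $\Tf$. It preserves inclusions in both directions, and $\Tl(\cD)=\{A\in\Tf;\ \widetilde A\in\cD\}$.
\item For any two modules, $\Tl(\cD)\cdot\Tl(\cE)=\Tl(\cD\cdot\cE)$.
\item A module $\cD$ is an algebra if and only if $\Tl(\cD)$ is. In that case, a module $\mathcal I\subseteq\cD$ is an ideal if and only if $\Tl(\mathcal I)$ is a one-sided ideal of $\Tl(\cD)$, if and only if it is a two-sided ideal. For $p=2$, $\cD$ is a $C^*$ algebra if and only if $\Tl(\cD)$ is.
\end{enumerate}
\end{thmB}

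For a Gaussian weight, $\cA_\phi=\C$ and the $T_{e_\xi}$ are non-zero multiples of the Weyl operators. Both ``module'' and ``invariant'' then just mean closed and translation-invariant, so Theorems A and B contain the results quoted above. For other weights the module condition cannot be omitted, see Section \ref{sec:disc}.

Next, let $A_\phi^2(\Omega)$ be the space of holomorphic functions in $L^2(\Omega,e^{-2\phi}dz)$, for a domain $\Omega\subseteq\C^n$. Dewage \cite{Dew} proved linear generation on irreducible bounded symmetric domains of type $(r,a,b)$ with weight $h(z,z)^\nu$, where $h$ is the Jordan triple determinant, provided that $\nu>-1+(r-1)a/2$; see also \cite{DDO}. This excludes the unweighted space whenever $(r-1)a\ge2$. Strongly pseudoconvex domains were studied by localization methods in \cite{WX}. We obtain the full range of weights, and many domains without any symmetry.

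\begin{thmC}
In each of the following cases, the Toeplitz algebra over $A^2_\phi(\Omega)$ is the norm closure of the Toeplitz operators whose symbols are bounded and uniformly continuous in the Bergman metric:
\begin{enumerate}[(1)]
\item $\Omega$ is an irreducible bounded symmetric domain and $e^{-2\phi}=h(z,z)^\nu$ with any $\nu>-1$;
\item $\phi=0$ and $\Omega$ is a bounded domain with bounded intrinsic geometry in the sense of Zimmer \cite{Z1}. This includes all bounded convex domains, all bounded homogeneous domains, all strongly pseudoconvex domains, and all smoothly bounded pseudoconvex domains of finite type in $\C^2$.
\end{enumerate}
\end{thmC}

One might now expect linear generation for every plurisubharmonic weight on every pseudoconvex domain. This is false. For $(z,w)\in\C^2\times\C$ put
\[ q(z)=z_1^3-z_2^3,\qquad\rho_1=|q|^2+|z|^8,\qquad\rho_2=|q|^2+(1+|z|^2)^{5/2}. \]

\begin{thmD}
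Let $f=z_1\bar z_2/|z|^2$. On each of the following spaces $A^2_\phi(\Omega)$ we have $\|T_{\bar f}T_f-T_g\|\ge1/8$ for all $g\in L^\infty(\Omega)$:
\begin{enumerate}[(a)]
\item $\phi=0$ and $\Omega=\{|w|^2+\rho_1(z)<1\}$, which is a smoothly bounded pseudoconvex domain of finite type in $\C^3$;
\item $\Omega=\C^3$ and $2\phi=|z|^2+|w|^2(1+\rho_1(z))$, for which $L_\phi\ge\frac12I$;
\item $\Omega=\C^3$ and $2\phi=(|w|^2+\rho_2(z))^{1/5}$, for which $0\le L_\phi\le MI$.
\end{enumerate}
\end{thmD}

Thus neither bound on $L_\phi$ can be dropped from Theorem A. Among finite type domains, three is the smallest dimension in which linear generation can fail.

Our methods have several sources. Recovering off-diagonal values of a kernel from derivatives on the diagonal is the idea behind \cite{Xia,WZ}; we use it locally. The Weyl operators are replaced by magnetic translations, and by a twisted convolution algebra over the hull of the magnetic field, as in \cite{Bel,MPR}. The proof of surjectivity in Theorem B is modelled on Landstad duality \cite{Lan}. The description of the Gaussian Toeplitz algebra by band-dominated operators is due to Hagger \cite{Hag}. Theorem D exploits a logarithmic divergence of the kind found by Herbort \cite{Her}.

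Part 2 develops the correspondence theory. Section 3.1 deduces Theorems A and B from it. Sections 3.2 and 3.3 prove Theorems C and D; the only earlier result they need is Lemma \ref{lem:local}.

\section{Twisted convolution and correspondence theory over weighted $p$-Fock spaces}
In this part, an admissible $\phi$ and $0<p\le\infty$ are fixed, and $\cA=\cA_\phi$. We put $\alpha_s(f)=f(\cdot-s)$. By $\chi_\delta\ge0$ we denote an even smooth mollifier supported in $B(0,\delta)$.

\subsection{Weighted $p$-Fock spaces}
From now on we identify $u\in F_\phi^p$ with $ue^{-\phi}\in L^p(\C^n)$. If $K_\phi$ is the reproducing kernel, $P$ then becomes the integral operator with kernel $\kappa(z,w)=K_\phi(z,w)e^{-\phi(z)-\phi(w)}$. We write $\kappa_w=\kappa(\cdot,w)$, so that $\widetilde A(a)=(A\kappa_a)(a)/\kappa(a,a)$. We use two known facts. First, by \cite{Del,SV},
\begin{equation}\label{eq:decay}
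|\kappa(z,w)|\le Ce^{-c|z-w|},\qquad\kappa(z,z)\ge c>0,
\end{equation}
and $P$ is a bounded projection of $L^r(\C^n)$ onto $F_\phi^r$ for $1\le r\le\infty$. Second, by H\"ormander's theorem \cite{Hor}, if $\psi-m|z|^2$ is plurisubharmonic, then every $\bar\partial$-closed $(0,1)$-form $\beta$ equals $\bar\partial v$ for some $v$ with $\|v\|_\psi\le C_m\|\beta\|_\psi$. Here $\|\cdot\|_\psi$ is the norm of $L^2(e^{-2\psi})$.

Let $X$ be the weak$^*$ closure of the translates $x_a=L_\phi(a+\cdot)$, $a\in\C^n$, in matrix-valued $L^\infty$. It is compact and metrizable. By the Stone--Weierstrass theorem, $\cA$ consists exactly of the functions $a\mapsto F(x_a)$ with $F\in C(X)$. Hence, if $F$ is continuous on $X\times\mathbb R^d$, then $y\mapsto(a\mapsto F(x_a,y))$ is a norm-continuous map into $\cA$.

\begin{lem}\label{lem:gauge}
There is a continuous map $x\mapsto\psi_x$ from $X$ to $C^1(\C^n,\mathbb R)$, with the topology of locally uniform $C^1$ convergence, such that $L_{\psi_x}=x$ in the sense of distributions. The function $(x,z,w)\mapsto K_{\psi_x}(z,w)$ is continuous.
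\end{lem}
\begin{proof}
The real form $\Theta=i\sum x_{jk}\,dz_j\wedge d\bar z_k$ is closed and bounded. Suppose first that it is smooth. The homotopy formula gives a real $1$-form $\beta$ with $d\beta=\Theta$ and $|\beta(z)|\le C|z|$. Since $\Theta$ has type $(1,1)$, $\bar\partial\beta^{0,1}=0$. Solve $\bar\partial v=\beta^{0,1}$ in $L^2(e^{-|z|^2})$. Then $i\partial\bar\partial(2\im v)=\Theta$. By mollification and weak compactness, $L_\psi=x$ has a real solution of uniformly bounded norm in $L^2(e^{-|z|^2})$ for every $x\in X$. Let $\psi_x$ be the solution orthogonal to the pluriharmonic functions in this space.

Since $\Delta\psi_x$ is uniformly bounded, interior elliptic estimates bound $\psi_x$ in $C^{1,1/2}$ on each ball, uniformly in $x$. If $x_k\to x$, every weak limit point of $\psi_{x_k}$ has Levi matrix $x$ and is orthogonal to the pluriharmonic functions, so it equals $\psi_x$. The Arzel\`a--Ascoli theorem gives the asserted continuity.

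Write $\psi_k=\psi_{x_k}$ and $\psi=\psi_x$. Point evaluations on $F^2_{\psi_k}$ are bounded locally uniformly, independently of $k$. So every subsequence of $K_{\psi_k}$ has a subsequence converging locally uniformly to some $G$, and $G(\cdot,w)\in F_\psi^2$ by Fatou's lemma. Let $u\in F^2_\psi$ and $R>|w|+1$. Choose a cut-off function $\eta$ with $0\le\eta\le1$, $\eta=1$ on $B(0,R)$ and $|\bar\partial\eta|\le1/R$. Let $r_k$ be the difference between $\eta u$ and its projection onto $F^2_{\psi_k}$. H\"ormander's theorem gives $\limsup\|r_k\|_{\psi_k}\le C\|u\|_\psi/R$. As $r_k$ is holomorphic on $B(0,R)$,
\[ \Big|u(w)-\int\eta u\,\overline{G(\cdot,w)}\,e^{-2\psi}\Big|=\lim|r_k(w)|\le C_w\|u\|_\psi/R. \]
Letting $R\to\infty$ shows that $G=K_\psi$.
\end{proof}

Put $\psi_a=\psi_{x_a}$. Then $\phi(a+\cdot)=\psi_a+\re h_a$ with $h_a$ entire. Call $G$ a \emph{Fock kernel} if $e^{\phi(z)+\phi(w)}G(z,w)$ is entire in $(z,\bar w)$. For such $G$,
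\begin{equation}\label{eq:gauge}
G(a+z,a+w)=e^{i\im h_a(z)-i\im h_a(w)}\,e^{-\psi_a(z)-\psi_a(w)}\,G_a(z,w),
\end{equation}
where $G_a$ is entire in $(z,\bar w)$. For $G=\kappa$ we have $G_a=K_{\psi_a}$. The analogous formula holds for $u\in F^p_\phi$. Since the $\psi_a$ are bounded in $C^1$ on each ball, we get the sub-mean value inequality
\begin{equation}\label{eq:submean}
|u(a)|^r\le C_r\int_{B(a,1)}|u|^r\qquad(0<r<\infty).
\end{equation}
It also holds for Fock kernels, in each variable.

Fix $N>2n/\min(1,p)$. For $p\ge1$ let $Y=L^p(\C^n)$. For $p<1$ let $Y$ be the space with quasi-norm $(\sum_Q\|u\|^p_{L^1(Q)})^{1/p}$, where $Q$ runs over the unit lattice cubes. An integral operator $A$ whose kernel is dominated by $k(z-w)$ satisfies
\begin{equation}\label{eq:young}
\|A\|_{\mathcal L(Y)}\le C\int k(s)(1+|s|)^N\,ds.
\end{equation}
For $p\ge1$ this is Young's inequality. For $p<1$ it holds because the norm of $A$ from $L^1(Q')$ to $L^1(Q)$ is at most the right-hand side times $C(1+\operatorname{dist}(Q,Q'))^{-N}$, and $Np>2n$. By \eqref{eq:submean}, for $p<1$ the space $F_\phi^p$ consists of those elements of $F^1_\phi$ which lie in $Y$, and the two quasi-norms are equivalent on it. So in all cases $P$ is a bounded projection of $Y$ onto $F^p_\phi$. We identify $\mathcal L(F^p_\phi)$ with $P\mathcal L(Y)P$.

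\subsection{Twisted convolutions}
For real $\psi\in C^1$ let $\omega_\psi(z,w)=\exp\big(2i\im\int_{[w,z]}\partial\psi\big)$, the integral being taken along the segment from $w$ to $z$. Put $\omega=\omega_\phi$. Since $2\im\partial(\re h)=d\im h$ for entire $h$,
\begin{equation}\label{eq:phase}
\omega(a+z,a+w)=e^{i\im h_a(z)-i\im h_a(w)}\,\omega_{\psi_a}(z,w).
\end{equation}
The \emph{magnetic translations} $U_su(z)=\omega(z,z-s)u(z-s)$ satisfy
\[ U_s^{-1}=U_{-s},\qquad U_sf=\alpha_s(f)U_s,\qquad U_sU_t=\sigma_{s,t}U_{s+t}, \]
where $\sigma_{s,t}(a)=\omega(a,a-s)\,\omega(a-s,a-s-t)\,\omega(a-s-t,a)$. If \eqref{eq:phase} is inserted into this product, the factors containing $h_a$ cancel. By Lemma \ref{lem:gauge}, $(s,t)\mapsto\sigma_{s,t}$ is therefore a continuous map into $\cA$.

For a module $\cD$, let $\cW_\cD$ be the Banach space of operators
\[ A=\int A[s]\,U_s\,ds,\qquad\|A\|_\cW=\int\|A[s]\|_\infty(1+|s|)^N\,ds<\infty, \]
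with Bochner measurable coefficients $A[s]\in\cD$. Precisely, $A$ is the integral operator with kernel $A[z-w](z)\,\omega(z,w)$. The kernel determines the coefficients almost everywhere. Put $\cW=\cW_{\BUC}$. By \eqref{eq:young}, $\cW$ embeds continuously into $\mathcal L(Y)$. Composition is the twisted convolution
\begin{equation}\label{eq:conv}
(AB)[r]=\int A[s]\,\alpha_s(B[r-s])\,\sigma_{s,r-s}\,ds,
\end{equation}
so $\cW$ is a Banach algebra.

For $B\in\cW_\cD$ we have $(U_sB)[r]=\alpha_s(B[r-s])\sigma_{s,r-s}$. Hence $s\mapsto U_sB$ is continuous into $\cW_\cD$, as one checks first for continuous, compactly supported coefficients. Further, $AB=\int A[s]U_sB\,ds$ as a Bochner integral in $\cW$. In particular, for continuous $b:\C^n\to\BUC$ and $B\in\cW$,
\begin{equation}\label{eq:ai}
\Big(\int\chi_\delta(s)b(s)U_s\,ds\Big)B\longrightarrow b(0)B\quad\text{in }\cW\text{ as }\delta\to0.
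\end{equation}
For modules $\cD$ and $\cE$, the space $\cD\cdot\cE$ is again a module, and
\begin{equation}\label{eq:prod}
\cW_\cD\cdot\cW_\cE=\cW_{\cD\cdot\cE}.
\end{equation}
Here ``$\subseteq$'' follows from \eqref{eq:conv}. By \eqref{eq:ai}, the left-hand side contains $fB$ for $f\in\cD$ and $B\in\cW_\cE$, and these span a dense subspace of the right-hand side.

Conjugation by $e_\xi$ acts on coefficients by $(e_\xi Ae_{-\xi})[s]=e_\xi(s)A[s]$. So it preserves each $\cW_\cD$, and $\xi\mapsto e_\xi Ae_{-\xi}$ is continuous in $\cW$.

\begin{prop}\label{prop:full}
We have $P\in\cW_\cA$, with continuous coefficients, and $\cW_\cA\cdot P\cdot\cW_\cA=\cW_\cA$.
\end{prop}
\begin{proof}
By \eqref{eq:gauge} and \eqref{eq:phase},
\[ P[s](a)=\kappa(a,a-s)\overline{\omega(a,a-s)}=K_{\psi_a}(0,-s)\,e^{-\psi_a(0)-\psi_a(-s)}\,\overline{\omega_{\psi_a}(0,-s)}. \]
Lemma \ref{lem:gauge} and \eqref{eq:decay} give the first claim. They also show that $P[0]$ is invertible in $\cA$.

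The closed ideal $\mathcal J=\cW_\cA\cdot P\cdot\cW_\cA$ contains $P=P^3$. The idempotents $P_\xi=e_\xi Pe_{-\xi}$ depend continuously on $\xi$. Their images in $\cW_\cA/\mathcal J$ have norm $0$ or at least $1$, and the norm is $0$ for $\xi=0$. Hence $P_\xi\in\mathcal J$ for all $\xi$. Integrating against the Fourier transform of $\chi_\delta$ yields $\int\chi_\delta(s)P[s]U_s\,ds\in\mathcal J$. By \eqref{eq:ai}, $\mathcal J\supseteq P[0]\cW_\cA=\cW_\cA$.
\end{proof}

\subsection{Toeplitz quantization and Berezin transform}
The following elementary lemma takes over the role of Wiener's approximation theorem in \cite{F1}.

\begin{lem}\label{lem:local}
Let $\Lambda(G)$ be either $\partial_z^\beta\bar\partial_w^\gamma G(0,0)$, or $G(s,0)$ with $|s|<R$. For every $\varepsilon>0$ there is $H\in C_c^\infty(B(0,R))$ such that
\[ \Big|\Lambda(G)-\int H(z)G(z,z)\,dz\Big|\le\varepsilon\sup|G| \]
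for all functions $G$ on $B(0,R)^2$ which are holomorphic in $(z,\bar w)$.
\end{lem}
\begin{proof}
In the first case, $\Lambda(G)=\partial^\beta\bar\partial^\gamma g(0)$ for $g(z)=G(z,z)$. Take $H=(-1)^{|\beta|+|\gamma|}\partial^\beta\bar\partial^\gamma\chi_\delta$. After integration by parts, Cauchy's estimates bound the error by $C\delta\sup|G|$. In the second case, the homogeneous term of degree $k$ in the Taylor series of $G(\cdot,0)$ at the origin is bounded at $s$ by $(|s|/R)^k\sup|G|$. Truncate the series and apply the first case to each remaining term.
\end{proof}

\begin{lem}\label{lem:cov}
Let $s\in\C^n$, $R=|s|+1$ and $\varepsilon>0$. There is a continuous, compactly supported map $y\mapsto c_y\in\cA$ such that, for all Fock kernels $G$ and all $a\in\C^n$,
\[ \Big|\omega(a,a-s)G(a-s,a)-\int c_y(a)G(a+y,a+y)\,dy\Big|\le\varepsilon\sup_{B(a,R)^2}|G|. \]
\end{lem}
\begin{proof}
By \eqref{eq:gauge} and \eqref{eq:phase}, the first term equals $\gamma(a)G_a(-s,0)$, where $\gamma(a)=\omega_{\psi_a}(0,-s)e^{-\psi_a(-s)-\psi_a(0)}$. Moreover, $G_a(y,y)=e^{2\psi_a(y)}G(a+y,a+y)$. Take $H$ from Lemma \ref{lem:local} for the point $-s$ and a sufficiently small error, and put $c_y(a)=\gamma(a)e^{2\psi_a(y)}H(y)$. This works because the $\psi_a$ are uniformly bounded on $B(0,R)$. Continuity into $\cA$ follows from Lemma \ref{lem:gauge}.
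\end{proof}

\begin{prop}\label{prop:key}
For every module $\cD$, the operators $T_g$ with $g\in\cD$ form a $\|\cdot\|_\cW$-dense subspace of $P\cW_\cD P$. In particular, $\Tl(\cD)$ is the operator norm closure of $P\cW_\cD P$.
\end{prop}
\begin{proof}
We have $T_g=P(gP)P\in P\cW_\cD P$. Since $PAP=\int PA[s]U_sP\,ds$ in $\cW$, it suffices to approximate $PfU_sP$ for fixed $f\in\cD$ and $s$. With $c_y$ from Lemma \ref{lem:cov}, put
\[ g=\int\alpha_y(fc_y)\,dy\in\cD. \]
Fix $z,w$ and consider the Fock kernel $G(y,y')=\kappa(y,w)\kappa(z,y')$. At $(z,w)$, the kernels of $PfU_sP$ and of $T_g$ are, respectively,
\[ \int f(a)\,\omega(a,a-s)G(a-s,a)\,da\quad\text{and}\quad\int f(a)\int c_y(a)G(a+y,a+y)\,dy\,da. \]
By Lemma \ref{lem:cov} and \eqref{eq:decay}, they differ by at most
\[ C\varepsilon\|f\|_\infty\int e^{-c|a-w|-c|a-z|}\,da\le C'\varepsilon\|f\|_\infty e^{-c|z-w|/2}. \]
The constants depend on $s$ but not on $\varepsilon$. Hence $\|PfU_sP-T_g\|_\cW=O(\varepsilon)$.
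\end{proof}

Let $\mathcal C_1=\Tl(\BUC)$. By Proposition \ref{prop:key} it is the closure of the algebra $P\cW P$, so it is an algebra. For $A\in\mathcal C_1$ put
\[ A(z,w)=(A\kappa_w)(z),\qquad A[s](a)=A(a,a-s)\overline{\omega(a,a-s)}. \]
For $A\in P\cW P$, these are the integral kernel and the coefficients of $A$. By \eqref{eq:decay} and \eqref{eq:submean}, $|A(z,w)|\le C\|A\|$. So $A(z,w)$ is a Fock kernel for every $A\in\mathcal C_1$. If $f\in\cD$, then \eqref{eq:conv} applied to $P$ and $fP$ shows that $s\mapsto T_f[s]$ is continuous with values in $\cD$. Taking uniform limits, we obtain
\begin{equation}\label{eq:coef}
A\in\Tl(\cD)\quad\Longrightarrow\quad s\mapsto A[s]\text{ is continuous with values in }\cD.
\end{equation}

Let $\tau(s)=\int e_\xi(s)\,d\mu(\xi)$ for a finite complex measure $\mu$. For $A\in P\cW P$, let $\tau\odot A\in\cW$ be the operator with coefficients $\tau(s)A[s]$.

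\begin{lem}\label{lem:schur}
The map $A\mapsto\tau\odot A$ extends to a map $\mathcal C_1\to\mathcal L(Y)$ of norm at most $C\|\mu\|$. Let $A\in\mathcal C_1$. If $\tau_k\to\tau$ pointwise and the measures $\mu_k$ are bounded, then $\tau_k\odot A\to\tau\odot A$ in norm. If $\tau\in C_c^\infty$, then $\tau\odot A=\int\tau(s)A[s]U_s\,ds\in\cW$.
\end{lem}
\begin{proof}
Let $A\in P\cW P$. For $p\ge1$, the bound follows from $\tau\odot A=\int e_\xi Ae_{-\xi}\,d\mu(\xi)$. For $p<1$, \eqref{eq:submean} in both variables gives
\[ \|\tau\odot A\|^p\le\|\tau\|_\infty^p\sup_{Q'}\sum_Q\sup_{Q\times Q'}|A(z,w)|^p\le C\|\mu\|^p\sup_w\|A\kappa_w\|_p^p\le C\|\mu\|^p\|A\|^p. \]
On $P\cW P$, the second claim holds by dominated convergence and the third by definition. Both pass to the closure, by the bound just proved and by $\|A[s]\|_\infty\le C\|A\|$.
\end{proof}

\begin{prop}\label{prop:berezin}
Let $\cD$ be a module and $A\in\mathcal C_1$. Then $A\in\Tl(\cD)$ if and only if $\widetilde A\in\cD$.
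\end{prop}
\begin{proof}
We have $\widetilde A=A[0]/P[0]$, and $P[0]$ is invertible in $\cA$. So necessity follows from \eqref{eq:coef}. Conversely, let $A[0]\in\cD$. Apply Lemma \ref{lem:cov} to $G(z,w)=\overline{A(w,z)}$ and take complex conjugates. This shows that $A[s]$ is a uniform limit of functions $\int\overline{c_y}\,\alpha_{-y}(A[0])\,dy\in\cD$. Hence $A[s]\in\cD$ for all $s$. Choose $\tau\in C_c^\infty$ with $\tau(0)=1$ and put $\tau_k=\tau(\cdot/k)$. By Lemma \ref{lem:schur}, $\tau_k\odot A\in\cW_\cD$ and $P(\tau_k\odot A)P\to A$. Proposition \ref{prop:key} gives $A\in\Tl(\cD)$.
\end{proof}

\subsection{Correspondence theory}
\begin{thm}\label{thm:corr}
Let $\cD$ and $\cE$ be modules.
\begin{enumerate}[(1)]
\item $\Tl(\cD)\cdot\Tl(\cE)=\Tl(\cD\cdot\cE)$.
\item $\Tl(\cD)\subseteq\Tl(\cE)$ if and only if $\cD\subseteq\cE$.
\item A closed subspace $\cS\subseteq\mathcal C_1$ is invariant if and only if $\cS=\Tl(\cD)$ for some module $\cD$.
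\end{enumerate}
\end{thm}
\begin{proof}
(1) By \eqref{eq:prod} and Proposition \ref{prop:full}, we have in $\cW$
\[ \cW_\cD\cdot P\cdot\cW_\cE=\cW_\cD\cdot(\cW_\cA\cdot P\cdot\cW_\cA)\cdot\cW_\cE=\cW_{\cD\cdot\cE}. \]
Multiply by $P$ on both sides, take closures in operator norm and apply Proposition \ref{prop:key}.

(2) If $\Tl(\cD)\subseteq\Tl(\cE)$, then $P\cW_\cD P\subseteq\cW_\cE$ by \eqref{eq:coef}. Using \eqref{eq:prod} and Proposition \ref{prop:full} again,
\[ \cW_\cD=\cW_\cA\cdot(P\cW_\cD P)\cdot\cW_\cA\subseteq\cW_\cE. \]
Hence $\cD\subseteq\cE$. The converse is trivial.

(3) Each $e_\xi\cA$ is a module, so $\Tl(\cD)$ is invariant by (1). Conversely, let $\cS$ be invariant and let $\cM$ be the closed span of $\cW_\cA\cS\cW_\cA$ in $\mathcal L(Y)$. Then $\cS\subseteq\cM$. Invariance with $\xi=0$ and Proposition \ref{prop:key} give $P\cM P=\cS$.

For small $|\xi|$, the element $Z=1-P_\xi+P$ is invertible in $\C1+\cW_\cA$. It satisfies $ZP_\xi=PP_\xi$ and $P_\xi Z=P_\xi P$. Therefore, for $A\in\cS$,
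\[ Z(e_\xi Ae_{-\xi})Z=Pe_\xi Ae_{-\xi}P=T_{e_\xi}AT_{e_{-\xi}}\in\cS, \]
so $e_\xi Ae_{-\xi}\in\cM$. It follows that $e_\xi\cM e_{-\xi}\subseteq\cM$ for small $\xi$, and hence for all $\xi$. Riemann sums in the Fourier inversion formula show that $\chi_\delta$ is a pointwise limit of trigonometric polynomials whose coefficients are bounded in $\ell^1$. By Lemma \ref{lem:schur}, $\chi_\delta\odot A\in\cM$ for $A\in\cS$.

Now define $\cD=\{f\in\BUC;\ f\cW_\cA\subseteq\cM\}$. This is a closed subspace with $\cA\cD\subseteq\cD$. It is translation-invariant, because $\alpha_s(f)=U_sfU_{-s}$ and left multiplication by $U_{\pm s}$ preserves $\cW_\cA$ and $\cM$. For $f\in\cD$ we have $T_f=P(fP)P\in P\cM P=\cS$. On the other hand, for $A\in\cS$ and $B\in\cW_\cA$, \eqref{eq:ai} gives
\[ A[0]B=\lim_{\delta\to0}(\chi_\delta\odot A)B\in\cM. \]
Thus $A[0]\in\cD$, and $A\in\Tl(\cD)$ by Proposition \ref{prop:berezin}.
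\end{proof}

\section{Applications to Toeplitz algebras}
\subsection{Linearly generated Toeplitz algebras over Fock spaces}
\begin{proof}[Proof of Theorem A]
Since $\mathcal C_1$ is a closed algebra, it suffices to show that $T_f\in\mathcal C_1$ for every $f\in L^\infty(\C^n)$. Put $f_\delta=f*\chi_\delta\in\BUC$ with $\delta\le1$. The kernel of $T_f-T_{f_\delta}$ at $(z,w)$ is
\[ \int f\,(g-g*\chi_\delta),\qquad g(a)=\kappa(a,w)\kappa(z,a). \]
Here $g$ is the restriction of a Fock kernel to the diagonal. So \eqref{eq:gauge}, Cauchy's estimates and \eqref{eq:decay} give $|\nabla g(a)|\le Ce^{-c|a-w|-c|a-z|}$. The kernel is therefore bounded by $C\delta\|f\|_\infty e^{-c|z-w|/2}$, and $T_{f_\delta}\to T_f$ by \eqref{eq:young}.
\end{proof}

\begin{proof}[Proof of Theorem B]
As $\mathcal C_1=\Tf$, parts (1) and (2) are Theorem \ref{thm:corr} and Proposition \ref{prop:berezin}. They show that, for any three modules,
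\[ \Tl(\cD)\,\Tl(\cE)\subseteq\Tl(\mathcal F)\quad\Longleftrightarrow\quad\cD\cE\subseteq\mathcal F. \]
The right-hand condition is symmetric in $\cD$ and $\cE$. This proves the claims on algebras and ideals. For $p=2$, the adjoints of $\Tl(\cD)$ form the space corresponding to the module $\{\bar f;\ f\in\cD\}$, which gives the last claim.
\end{proof}

\subsection{Bergman spaces with bounded geometry}
Let $\Omega\subseteq\C^n$ be a domain, $\phi\in C^\infty(\Omega,\mathbb R)$, and let $\mathbf g$ be a complete smooth Hermitian metric on $\Omega$ with distance $d$. In this section, balls $B(a,R)$ and uniform continuity refer to $d$, and $\B$ is the Euclidean unit ball. The projection $P$ acts on $L^2(\Omega,e^{-2\phi}dz)$, and $\|u\|_E$ is the norm of $1_Eu$ in this space. A bounded operator $A$ has \emph{finite propagation} if there is $R$ such that $1_EA1_{E'}=0$ whenever $d(E,E')>R$. Consider two conditions.
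\begin{enumerate}
\item[(G)] There is $C_0\ge1$ such that each $a\in\Omega$ has an injective holomorphic map $\Phi_a:\B\to\Omega$ with $\Phi_a(0)=a$, and a holomorphic function $h_a$ on $\B$, satisfying
\[ C_0^{-2}\mathbf g_{\rm Euc}\le\Phi_a^*\mathbf g\le C_0^2\mathbf g_{\rm Euc},\qquad\|\phi\circ\Phi_a-\re h_a\|_{C^1(\B)}\le C_0. \]
\item[(P)] $P$ is a norm limit of operators of finite propagation.
\end{enumerate}

\begin{thm}\label{thm:bg}
Under {\rm(G)}, for every $A$ of finite propagation, $PAP$ is a norm limit of Toeplitz operators with symbols in $\BUC(\Omega)$. If {\rm(P)} holds as well, these Toeplitz operators are dense in the Toeplitz algebra.
\end{thm}

Assume (G). Comparing lengths of paths gives $B(a,r/C_0)\subseteq\Phi_a(r\B)\subseteq B(a,C_0r)$ for $0<r\le1$. So balls of radius $1/C_0$ are covered by a bounded number of balls of any given radius. Since $d$ is a length metric, induction on $R$ shows the same for balls of radius $R$. Hence an $r$-separated set has at most $C(r,R)$ points in any ball of radius $R$.

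For holomorphic $u$ put $u_a=(u\circ\Phi_a)\det(\Phi_a')\,e^{-h_a}$. Then $\|u\|_{\Phi_a(E)}\asymp\|u_a\|_{L^2(E)}$, uniformly in $a$ and $E\subseteq\B$. Let $J_a^ku$ be the vector of derivatives of $u_a$ at $0$ up to order $k$.

\begin{lem}\label{lem:jets}
For $R,\varepsilon>0$ there are $k$ and $C$ such that, for all $a\in\Omega$ and $u\in A^2_\phi(\Omega)$,
\[ \|u\|^2_{B(a,R)}\le\varepsilon^2\|u\|^2_{B(a,R+C_0)}+C^2|J_a^ku|^2. \]
\end{lem}
\begin{proof}
Let $r=1/(4C_0)$. Taylor expansion gives $\|u_b\|_{L^2(\frac12\B)}\le2^{-k}\|u_b\|_{L^2(\B)}+C_k|J_b^ku|$, and Cauchy's estimates give $|J_b^ku|\le C_k'\|u\|_{B(b,r)}$. So for each $\eta>0$ there is $k$ such that, for all $b\in\Omega$,
\begin{equation}\label{eq:three}
\|u\|_{B(b,2r)}\le\eta\|u\|_{B(b,C_0)}+C_\eta|J_b^ku|\le\eta\|u\|_{B(b,C_0)}+C'_\eta\|u\|_{B(b,r)}.
\end{equation}
Any $b\in B(a,R)$ is joined to $a$ by a chain $a=b_0,\dots,b_l=b$ in $B(a,R)$, with steps of length at most $r$ and $l\le R/r+1$. Note that $B(b_{i+1},r)\subseteq B(b_i,2r)$. Apply \eqref{eq:three} at $b_l,b_{l-1},\dots,b_0$ in turn. At each step choose $\eta$ small compared with the constants already incurred, and at $b_0$ use only the first inequality. For any $\varepsilon'>0$ this yields
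\[ \|u\|_{B(b,r)}\le\varepsilon'\|u\|_{B(a,R+C_0)}+C|J_a^ku|, \]
with $k$ and $C$ independent of $a$ and $b$. Now sum over a maximal $r$-separated subset of $B(a,R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bg}]
Let $\|A\|\le1$ and let $A$ have propagation $R$. Choose a maximal $1$-separated set $\{a_j\}$ and a measurable partition of $\Omega$ into sets $E_j\subseteq B(a_j,1)$. Put $B_j=B(a_j,R+2)$ and $B_j'=B(a_j,R+2+C_0)$. The balls $B_j'$ have bounded overlap. We have $\langle Au,v\rangle=\sum_jb_j(u,v)$, where $b_j(u,v)=\langle A1_{E_j}u,v\rangle$ is a form of norm at most $1$ on $L^2(B_j)$.

Let $0<\varepsilon<1$. Apply Lemma \ref{lem:jets} with radius $R+2$ and write $J_j=J^k_{a_j}$. The map
\[ (\varepsilon u|_{B_j'},\,CJ_ju)\mapsto u|_{B_j}\qquad(u\in A^2_\phi(\Omega)) \]
is a well-defined contraction on a subspace of a Hilbert direct sum. Extend it to a contraction on the whole sum. Its second component gives a linear map $X_j$ from jets to $L^2(B_j)$ with $\|X_j\|\le C$ and $\|u-X_jJ_ju\|_{B_j}\le\varepsilon\|u\|_{B_j'}$. Hence
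\[ |b_j(u,v)-b_j(X_jJ_ju,X_jJ_jv)|\le3\varepsilon\|u\|_{B_j'}\|v\|_{B_j'}\qquad(u,v\in A^2_\phi(\Omega)). \]
The form $b_j(X_jJ_ju,X_jJ_jv)$ is a linear combination of the products $\partial^\beta u_{a_j}(0)\overline{\partial^\gamma v_{a_j}(0)}$ with $|\beta|,|\gamma|\le k$. Its coefficients are bounded independently of $j$. Apply Lemma \ref{lem:local} on $\frac12\B$ to $G(z,w)=u_{a_j}(z)\overline{v_{a_j}(w)}$. We obtain $H_j\in C_c^\infty(\frac12\B)$, bounded in $C^1$ independently of $j$, with
\[ \Big|b_j(u,v)-\int_\B H_ju_{a_j}\overline{v_{a_j}}\,dz\Big|\le4\varepsilon\|u\|_{B_j'}\|v\|_{B_j'}. \]
The integral equals $\langle f_ju,v\rangle$, where $f_j$ vanishes outside $\Phi_{a_j}(\B)$ and
\[ f_j\circ\Phi_{a_j}=H_j\,e^{2\phi\circ\Phi_{a_j}-2\re h_{a_j}}. \]
By (G) and bounded overlap, $f=\sum f_j$ is bounded and Lipschitz. Summing over $j$ gives $\|PAP-T_f\|\le C_1\varepsilon$, where $C_1$ is independent of $\varepsilon$. This proves the first claim.

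Operators of finite propagation form an algebra containing all multiplication operators. Under (P), $f_1Pf_2\cdots Pf_l$ therefore lies in the closure of this algebra. Its compression is $T_{f_1}\cdots T_{f_l}$, which proves the second claim.
\end{proof}

Condition (P) follows from a $\bar\partial$-estimate, by a standard argument from coarse index theory (cf.\ \cite[Chapter 10]{HR}).

\begin{lem}\label{lem:gap}
Suppose that $\|u-Pu\|\le C\|\,|\bar\partial u|_{\mathbf g}\|$ for all $u\in L^2(\Omega,e^{-2\phi}dz)$ for which the right-hand side is finite. Then {\rm(P)} holds.
\end{lem}
\begin{proof}
Consider $D(u,\beta)=(\bar\partial^*\beta,\bar\partial u)$ on pairs of a function and a $(0,1)$-form. It is a symmetric first order operator with bounded principal symbol on a complete manifold. By \cite{Che}, it is essentially self-adjoint and $e^{itD}$ has propagation $O(|t|)$. On functions, $D^2$ has kernel $A^2_\phi(\Omega)$, and by assumption its spectrum lies in $\{0\}\cup[C^{-2},\infty)$. So on functions, the finite propagation operator $R^{-1}\int_0^R\cos(tD)\,dt$ differs from $P$ by at most $C/R$ in norm.
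\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\mathbf g$ be the Bergman metric. We verify (G) and (P).

(1) We use the Harish-Chandra realization and the standard facts in \cite{FK}. Let $\ell$ be the genus and $\Gamma$ the identity component of the automorphism group. Choose $\gamma_a\in\Gamma$ with $\gamma_a(0)=a$, and $\delta>0$ with $\delta\overline\B\subseteq\Omega$. Since $\gamma_a$ is an isometry and $\phi\circ\gamma_a-\phi$ is pluriharmonic, (G) holds with $\Phi_a(z)=\gamma_a(\delta z)$.

Multiplication by $h(z,z)^{(\nu+\ell)/2}$ transfers $P$ to $L^2(\Omega,\lambda)$, where $d\lambda=h(z,z)^{-\ell}dz$ is the invariant measure. There its kernel has modulus $k(\gamma_w^{-1}z)$, where $k(z)=c_\nu h(z,z)^{(\nu+\ell)/2}$. We have $k\in L^r(\lambda)$ if $r(\nu+\ell)/2-\ell>-1$. As $\nu>-1$, this holds for some $1\le r<2$.

The Kunze--Stein phenomenon \cite{Cow} states that, on a connected semisimple Lie group with finite centre, convolution with a function in $L^r$, $1\le r<2$, is bounded on $L^2$, with norm at most $C_r$ times its $L^r$ norm. Apply this on $\Gamma$. The part of the kernel of $P$ on $\{d(z,w)>R\}$ then defines an operator of norm at most $C\|k1_{\{d(\cdot,0)>R\}}\|_{L^r(\lambda)}$, which tends to $0$ as $R\to\infty$. This is (P).

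(2) By definition, $\Omega$ has bounded intrinsic geometry if it carries a complete K\"ahler metric with bounded sectional curvature and positive injectivity radius, together with a $C^2$ function of bounded gradient whose Levi form is comparable to the metric. The listed examples are from \cite{Z1}. For such bounded domains, Zimmer proves that the Bergman metric is complete, that embeddings $\Phi_a$ as in (G) exist, and that every $\bar\partial$-closed $(0,1)$-form $\beta$ equals $\bar\partial v$ for some $v$ with $\int|v|^2dz\le C\int|\beta|_{\mathbf g}^2dz$. These results are collected in \cite[Section 3]{Z2}. So (G) holds with $h_a=0$, and Lemma \ref{lem:gap} gives (P).
\end{proof}

\subsection{Toeplitz algebras which are not linearly generated}
We first check the side claims in Theorem D. The functions $\rho_1$ and $|w|^2\rho_1$ are sums of squared moduli of holomorphic polynomials, hence plurisubharmonic. This gives the bound in (b) and pseudoconvexity in (a). The defining function in (a) has positive radial derivative on the boundary. So the boundary is compact and real-analytic, and hence of finite type \cite{DF}.

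In (c), $S=|w|^2+\rho_2$ is a sum of functions with plurisubharmonic logarithm. So $\log S$ and $S^{1/5}$ are plurisubharmonic. By concavity of $t^{1/5}$, $L_{S^{1/5}}\le\frac15S^{-4/5}L_S$. This is bounded, because $L_S\le C(1+|z|^2)^2I\le CS^{4/5}I$.

For $k\ge1$, let $\nu_k$ be the probability measure on $\Omega$ proportional to $|w|^{2k}|z|^2e^{-2\phi}\,dz\,dw$. These measures concentrate in the directions of the three lines $\{q=0\}$.

\begin{lem}\label{lem:conc}
In all three cases, $\nu_k(\{|q(z)|\ge\varepsilon|z|^3\})\to0$ as $k\to\infty$, for every $\varepsilon>0$.
\end{lem}
\begin{proof}
Integrating out $w$, we find that the $z$-marginal of $\nu_k$ is proportional to $|z|^2b(z)m_k(\rho(z))\,dz$, where
\[ \begin{array}{llll}
\text{(a)}&\rho=\rho_1,&b=1,&m_k(\tau)=(1-\tau)_+^{k+1};\\
\text{(b)}&\rho=\rho_1,&b=e^{-|z|^2},&m_k(\tau)=(1+\tau)^{-k-1};\\
\text{(c)}&\rho=\rho_2,&b=1,&m_k(\tau)=\int_0^\infty t^ke^{-(t+\tau)^{1/5}}dt.
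\end{array} \]
Let $I(\tau)=\tau^{-1}\int_{\{\rho<\tau\}}|z|^2b\,dz$, and let $I_\varepsilon(\tau)$ be the same expression with the integral restricted to $\{|q|\ge\varepsilon|z|^3\}$. Let $\lambda_k$ be the probability measure on $(0,\infty)$ proportional to $\tau|m_k'(\tau)|\,d\tau$. Since $m_k(\rho)=\int_\rho^\infty|m_k'|$, the quantity in the lemma equals
\[ \int I_\varepsilon\,d\lambda_k\Big/\int I\,d\lambda_k. \]
On the domain of integration of $I_\varepsilon$ we have $\varepsilon^2|z|^6<\tau$, so $I_\varepsilon\le C\varepsilon^{-2}$. It remains to show that $\int I\,d\lambda_k\to\infty$.

Substitute $z=\tau^{1/6}y$ in $I(\tau)$. Let $\tau\to0$ in cases (a) and (b), and $\tau\to\infty$ in case (c). Then $\rho(\tau^{1/6}y)/\tau\to|q(y)|^2$ and $b(\tau^{1/6}y)\to1$. By Fatou's lemma,
\[ \liminf I(\tau)\ge\int_{\{|q|<1\}}|y|^2\,dy=\frac16\int_{S^3}|q|^{-2}=\infty. \]
The last integral diverges because the smooth function $q$ vanishes on a circle in $S^3$.

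In cases (a) and (b), the densities of $\lambda_k$ are proportional to $\tau(1-\tau)_+^k$ and $\tau(1+\tau)^{-k-2}$, so $\lambda_k$ concentrates at $0$. In case (c), for every $T>0$,
\[ \lambda_k((0,T])\le\frac{T\,m_k(0)}{\int_0^\infty m_k}=\frac{T(k+1)\,(5k+4)!}{(5k+9)!}\longrightarrow0. \]
So $\int I\,d\lambda_k\to\infty$ in all cases.
\end{proof}

\begin{proof}[Proof of Theorem D]
Both $\Omega$ and $\phi$ are invariant under $w\mapsto e^{i\theta}w$, under $z\mapsto e^{i\theta}z$, under exchanging $z_1$ and $z_2$, and under $z_1\mapsto\zeta z_1$ with $\zeta=e^{2\pi i/3}$. Let $u_k$ and $v_k$ be the unit vectors obtained by normalizing $w^kz_1$ and $w^kz_2$. These two monomials have the same norm. For $g\in L^\infty(\Omega)$ we therefore have
\[ |\langle T_gv_k,v_k\rangle-\langle T_gu_k,u_k\rangle|\le2\|g\|_\infty\int\frac{\big||z_2|^2-|z_1|^2\big|}{|z|^2}\,d\nu_k. \]
The integrand is continuous on $S^3$, homogeneous of degree $0$, and zero on $\{q=0\}$. By Lemma \ref{lem:conc}, the right-hand side tends to $0$.

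Now consider $f=z_1\bar z_2/|z|^2$. The projection $P$ commutes with the symmetries above. The two circle actions force $P(fu_k)$ to be $w^k$ times a linear form in $z$. Under $z_1\mapsto\zeta z_1$, the function $fu_k$ is multiplied by $\zeta^2$, and no non-zero linear form transforms in this way. Hence $T_fu_k=0$. On the other hand, again by Lemma \ref{lem:conc},
\[ \|T_fv_k\|\ge\langle fv_k,u_k\rangle=2\int\frac{|z_1z_2|^2}{|z|^4}\,d\nu_k\longrightarrow\frac12. \]
For $A=T_{\bar f}T_f-T_g$ we conclude that
\[ 2\|A\|\ge\liminf_{k\to\infty}\big|\langle Av_k,v_k\rangle-\langle Au_k,u_k\rangle\big|\ge\frac14.\qedhere \]
\end{proof}

\section{Discussion}\label{sec:disc}
The spaces $C_0(\C^n)$, $\cA_\phi$ and $\BUC$ are modules for every admissible weight. If the entries of $L_\phi$ are almost periodic, the almost periodic functions form a module as well. By Theorem B, each of these symbol classes linearly generates its Toeplitz algebra.

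Translation invariance alone is not enough. Let $n=1$ and $\phi(x+iy)=\phi_0(y)$, where $\phi_0$ is even, is not a quadratic polynomial, and has second derivative between two positive constants. Let $\cD$ consist of the functions in $\BUC$ which depend only on $x$. This is a translation- and reflection-invariant $C^*$ algebra. We claim that $\mathcal T_{lin}^{2,\phi}(\cD)$ is not an algebra.

The conjugation $Ju(z)=\overline{u(\bar z)}$ satisfies $JA^*J=A$ for all $A\in\mathcal T_{lin}^{2,\phi}(\cD)$. The map $A\mapsto JA^*J$ reverses products. So if the space were an algebra, it would be commutative, and each $T_{e^{i\xi x}}$, $\xi\in\mathbb R$, would be normal. Put $V(t)=\log\int e^{-2ty-2\phi_0(y)}dy$. For entire functions $u(z)=\int\hat u(t)e^{itz}dt$, Plancherel's theorem identifies $F_\phi^2$ with $L^2(\mathbb R,2\pi e^{V}dt)$ and gives
\[ \langle T_{e^{i\xi x}}u,v\rangle=2\pi\int\hat u(t)\,\overline{\hat v(t+\xi)}\,e^{V(t+\xi/2)}\,dt. \]
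Thus $T_{e^{i\xi x}}$ is unitarily equivalent to the shift by $\xi$ on $L^2(\mathbb R)$ with weight $\exp\big(V(t+\xi/2)-\frac12V(t)-\frac12V(t+\xi)\big)$. Normality means that this weight has period $\xi$, that is,
\[ V(t+\xi)-V(t-\xi)=2V(t+\xi/2)-2V(t-\xi/2). \]
Differentiating three times in $\xi$ at $0$ gives $V'''=0$. By uniqueness of the Laplace transform, $\phi_0$ is then quadratic, a contradiction.

We close with two comments on what is not settled here.
\begin{enumerate}[1)]
\item Theorem C is proved only for $p=2$, since Lemma \ref{lem:gap} and the construction of the maps $X_j$ use the Hilbert space structure.
\item Conditions (G) and (P) are sufficient for linear generation. By Theorem D, no metric satisfies both on the domain in (a). We do not have a necessary and sufficient geometric condition, even among domains of finite type.
\end{enumerate}

\end{document}
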